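# On Short Proofs of the Diversity-Multiplexing Tradeoffs of Half-Duplex Cooperative Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azarian, El Gamal and Schniter determined the diversity-multiplexing tradeoff of the dynamic decode and forward (DDF) protocol with any number of half-duplex relays. We give a short proof of their theorem. The listening time of each relay obeys two inequalities, and multiplying them eliminates it. The whole tradeoff curve is then the minimum of one monotone function over an interval, and the minimizer also supplies the converse. The relays are never ordered, and no optimization over fading exponents or listening times is needed. The broadcast version follows at once. For completeness, we also give short proofs of the amplify and forward (AF) theorems of the same paper.

## 1 Introduction

Single-antenna nodes can gain diversity by forwarding one another's signals, but a half-duplex node must divide its time between listening and forwarding. Azarian, El Gamal and Schniter [1] measured the resulting cost by the diversity-multiplexing tradeoff of Zheng and Tse [2]. We take their main theorem to be the tradeoff of DDF with $N-1$ relays [1, Theorem 5], which contains their single-relay DDF result and yields their broadcast result. Its original proof sorts the relays by starting time. It then optimizes jointly over these times and the fading exponents, through several cases and subcases.

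The protocols and tradeoff curves below are due to [1]. This paper contributes the following proofs, none of which uses a result of [1].

1. For DDF relaying and broadcasting, the joint optimization is replaced by one inequality, (11), obtained by one multiplication.
2. For AF relaying, the converse follows from one subtraction at the receiver, with no singular value decomposition or optimization over inputs.
3. For cooperative multiple access, the chain rule and a fixed weighted average replace the channel-dependent selection of observations and the determinant calculation.

A reader interested only in the main theorem needs Sections 2, 3.1 and 7.1.

Several earlier ideas should be credited. The closest work on multiple relays that we know is that of Abouelseoud and Nosratinia on relay selection [3], which we cite from memory; see also [4]. They fix the shared direct link and combine conditional tradeoffs of the individual relays. Treating the relays one at a time is therefore not new. What we add is the elimination step, which makes it unnecessary to solve even a single-relay optimization. Single-relay DDF has been analyzed in more general models, by optimizing over exponents, in [5] and [6].

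The achievability half of Theorem 2 is essentially the argument of Sreeram, Birenjith and Kumar [7], and our chain-rule treatment of multiple access is in the same spirit. Bounding a mutual information by an average over links appears in Pawar, Avestimehr and Tse [8]. The division of multiple-access errors into types comes from [9] and is also used in [1].

Logarithms are to base 2, and $(x)^+=\max\{x,0\}$. We write $f\doteq\rho^{b}$ if $\log f/\log\rho\to b$ as $\rho\to\infty$, and use $\dot\le$ and $\dot\ge$ accordingly.

Section 2 gives the model and three standard tools. Sections 3, 4 and 5 state the relay, broadcast and multiple-access results, and Section 6 concludes. The theorems are proved in the Appendix.

## 2 Background

We work in the model of [1].

1. Nodes are half-duplex and have one antenna. Each transmitted symbol has mean power at most $\rho>1$. Noises are independent $\mathcal{CN}(0,1)$.
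2. Link gains are independent, zero-mean, circularly symmetric Gaussian, and constant over a codeword. Their variances are fixed positive numbers, which absorb the fixed SNR offsets allowed in [1]. Receivers know the channels through which they observe. The gain from node $j\in\{1,\dots,N\}$ to the destination is $g_j$, and $N\ge2$.
3. The rate $R=R(\rho)$ is bounded away from zero, and $R/\log\rho\to r\in[0,1]$. Code-books have independent $\mathcal{CN}(0,\rho)$ entries. Power and the error probability $P_E$ are averaged over this ensemble.
4. Codewords are asymptotically long. Any duration of $l\ge\rho^N$ symbol-intervals will do.

The diversity gain is $d$ if $P_E\doteq\rho^{-d}$. We use three tools, whose proofs we include.

**(a) Fade depths.** Define the depth $v\in[0,1]$ of a gain $g$ by $\rho^{-v}=\max\{\rho^{-1},\min\{1,|g|^2\}\}$. Then

$$\log(1+\rho|g|^2)\ge(1-v)\log\rho. \tag{1}$$

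The density of $|g|^2$ lies between two positive constants on $[0,1]$, so

$$\mathbb E\,\rho^{v}=1+\int_1^\rho\Pr\{|g|^2<1/x\}\,dx=O(\log\rho).$$

If $V$ is the total depth of a fixed set of links, independence and Markov's inequality give

$$\Pr\{V\ge c\}\le\rho^{-c}\,\mathbb E\,\rho^{V}\ \dot\le\ \rho^{-c}. \tag{2}$$

The depth of $g_j$ is always denoted by $v_j$.

**(b) Random coding.** Fix any $\delta>0$ for the rest of the paper. Let $\mathbf y=\mathbf c+\mathbf z$, where $\mathbf c$ and $\mathbf z$ are independent circularly symmetric Gaussian vectors of dimension at most $l$, and the covariance $\Sigma_{\mathbf z}$ is nonsingular. Put $I=I(\mathbf c;\mathbf y)$. Suppose there are at most $2^{I-l\delta}$ competing codewords, each distributed as $\mathbf c$ and independent of $\mathbf y$. Then the probability that some competitor is at least as likely as $\mathbf c$ is $O(1/l)=O(\rho^{-N})$, uniformly in the covariances.

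This is Shannon's threshold argument [10]. The information density is

$$\imath(\mathbf c)=\log\frac{p(\mathbf y|\mathbf c)}{p(\mathbf y)}=I+\big(\mathbf y^H\Sigma_{\mathbf y}^{-1}\mathbf y-\mathbf z^H\Sigma_{\mathbf z}^{-1}\mathbf z\big)\log e .$$

The two quadratic forms have equal means and variances at most $l$. By Chebyshev's inequality, $\imath(\mathbf c)\le I-l\delta/2$ with probability $O(1/l)$. Each competitor $\mathbf c'$ has $\mathbb E\,2^{\imath(\mathbf c')}=1$. By Markov's inequality and the union bound, some competitor exceeds that threshold with probability at most $2^{-l\delta/2}$.

**(c) Converses.** Fix $\theta<1$. Suppose that, on a set $F$ of channel realizations, the mutual information between the message and the destination's observations, given the code-books, is at most $\theta lR$. Fano's inequality gives

$$P_E\ge(1-\theta-o(1))\Pr F. \tag{3}$$

Gaussian vectors maximize entropy at a given power. Hence this mutual information is at most $\sum_{k=1}^l\log(1+P_k)$, where $P_k\le N^2\rho\max_j|g_j|^2$ is the power arriving from the transmitters in interval $k$.

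In particular, we may take $F=\{N^2\rho|g_j|^2\le2^{\theta R}-1\text{ for all }j\}$, which has probability $\doteq\rho^{-N(1-\theta r)}$. Letting $\theta\uparrow1$ gives, for every protocol, the familiar bound

$$P_E\ \dot\ge\ \rho^{-N(1-r)}. \tag{4}$$

## 3 The Relay Channel

Node 1 is the source and nodes $2,\dots,N$ are relays. The gain from the source to relay $j$ is $h_j$, and its depth is $u_j$.

### 3.1 Decode and Forward

In DDF, every transmitter has its own independent code-book for the $\lceil2^{lR}\rceil$ messages, and the source transmits throughout. In each interval, a listening node accumulates $\log(1+\rho G)$ bits of mutual information, where $G$ is the sum of its squared gain magnitudes from the nodes then transmitting. When a relay's total reaches $l(R+\delta)$, it decodes and sends its own codeword in the remaining intervals. As in [1], receivers know the starting times.

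The threshold is written as $lR$ in [1]. The arbitrarily small $\delta$ makes explicit the margin that the coding theorem needs. Equivalently, one can keep the threshold $lR$ and lower the code rate by $\delta$, which does not change $r$.

**Theorem 1** ([1, Theorems 4 and 5]). *With $N-1$ relays, DDF has diversity gain exactly*

$$d(r)=\begin{cases}N(1-r),&0\le r\le 1/N,\\[2pt] 1+\dfrac{(N-1)(1-2r)}{1-r},&1/N\le r\le 1/2,\\[6pt] \dfrac{1-r}{r},&1/2\le r\le1.\end{cases}$$

*Proof.* See Section 7.1.

Two comments explain the argument.

1. The three pieces are a single formula:

   $$d(r)=\min_{\max\{r,1-r\}\le t\le1}\left[\frac{1-r}{t}+(N-1)\Big(1-\frac rt\Big)\right]. \tag{5}$$

   Indeed, the bracket equals $N-1+(1-Nr)/t$. It is smallest at the right endpoint if $r\le1/N$, and at the left endpoint otherwise.

2. The parameter $t$ is a deadline. A direct link of depth $(1-r)/t$ needs help before a fraction $t$ of the codeword has passed. A source-relay link of depth $1-r/t$ delays that relay until this moment. The proof shows that no pattern of fades causes outage at a smaller total depth than the best pattern of this kind.

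### 3.2 Amplify and Forward

Consider protocols in which the relays are silent during a set of listening intervals and send linear functions of what they heard during the other intervals. The destination observes

$$\mathbf y_1=g_1\mathbf x_1+\mathbf z_1,\qquad \mathbf y_2=g_1\mathbf x_2+\sum_{j=2}^N g_jB_j(h_j\mathbf x_1+\mathbf w_j)+\mathbf z_2. \tag{6}$$

Here $\mathbf w_j$ and $\mathbf z_i$ are noises, and the matrices $B_j$ may depend on the gains. For $N=2$, this is the AF class of [1], with the source's scaling matrices absorbed into $\mathbf x$.

The nonorthogonal AF (NAF) protocol uses frames of two intervals, assigned to the relays in rotation. The assigned relay hears the first interval and repeats it in the second. We use the repetition gain $b_j=(1+|h_j|^2)^{-1/2}$, which meets the power constraint.

**Theorem 2** ([1, Theorems 1–3]). *No protocol of the form (6), with any code, has diversity gain above $(1-r)+(N-1)(1-2r)^+$. The NAF protocol attains this value.*

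*Proof.* See Section 7.2.

## 4 The Cooperative Broadcast Channel

A source now sends a common message to $N$ destinations. Each destination follows the DDF rule: it listens until it reaches the threshold and then helps the others. A destination that never reaches the threshold decodes at the end.

**Theorem 3** ([1, Theorem 6]). *Every destination has the diversity gain $d(r)$ of Theorem 1.*

*Proof.* See Section 7.3.

## 5 The Cooperative Multiple-Access Channel

Here $N$ sources send independent messages, each of rate $R/N$, to one destination. In the CMA-NAF protocol of [1], the sources transmit in turn, once per frame. A codeword consists of $N-1$ super-frames of $L$ frames, so $l=N(N-1)L$. In super-frame $q$, source $j$ is helped by source $j-q\pmod N$. Thus every other source helps $j$ for exactly one super-frame.

Let $h_{ij}$ be the gain from source $j$ to source $i$, and let $u_{ij}$ be its depth. On its turn, source $i$ sends

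$$\tilde x=a\,x+b\,(h_{ij}\tilde x'+w). \tag{7}$$

Here $x$ is its next code symbol. The bracket is its latest reception from the source $j$ that it helps, and is omitted if there is none yet. We choose $a^2=1/2$ and $b^2=1/(2+2|h_{ij}|^2)$. By induction, every transmission has power at most $\rho$, and its noise component has variance at most 1.

**Theorem 4** ([1, Theorem 7]). *Under CMA-NAF, the worst source has diversity gain $N(1-r)$, and no protocol does better.*

*Proof.* See Section 7.4.

## 6 Conclusions

The DDF tradeoff is governed by one deadline, set by the direct link. Both halves of the proof lead to the same one-variable formula (5). Neither half uses any property of the links between relays, so Theorem 1 remains true when these links are absent or arbitrarily strong.

## 7 Appendix

Throughout, $\rho$ is taken sufficiently large. Achievability is trivial for $r=1$, and the converses for $r=0$ follow from (4). We leave these cases aside.

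### 7.1 Proof of Theorem 1

**Achievability.** Let $\mathcal O$ be the outage event, on which the destination ends with fewer than $l(R+\delta)$ accumulated bits.

Fix gains outside $\mathcal O$; they determine all starting times. If every relay forwarded the true message, tool (b) would apply to each node that reaches the threshold. The actual network agrees with this ideal one up to the first decoding error. A union bound over the $N$ receivers therefore gives

$$P_E\le\Pr\mathcal O+O(\rho^{-N}).$$

Fix $s\in(r,1)$, so that $R+\delta\le(s-1/l)\log\rho$. Consider gains in $\mathcal O$ and any one relay $j$. Let $f\le1$ be the fraction of the codeword during which it listens. By (1),

$$1-v_1\le s, \tag{8}$$

$$f(1-u_j)\le s, \tag{9}$$

$$f(1-v_1)+(1-f)(1-v_j)\le s. \tag{10}$$

For (8), count only the source's contribution at the destination. For (9), note that the relay was still below the threshold after $fl-1$ intervals. For (10), count only the source until relay $j$ starts, and only relay $j$ afterwards.

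We claim that

$$(1-s)(1-u_j-v_j)\le s\,v_1. \tag{11}$$

If $v_j\ge v_1$, then (8) bounds the left side by $(1-s)s\le s\,v_1$. Otherwise, write (10) as $1-s-v_j\le f(v_1-v_j)$, multiply by $1-u_j$, and use (9):

$$(1-u_j)(1-s-v_j)\le s(v_1-v_j).$$

This rearranges to $(1-s)(1-u_j-v_j)+u_jv_j\le s\,v_1$, which proves (11).

Now put $t=\max\{s,(1-s)/v_1\}$. Since $1-s\le v_1\le1$, we have $\max\{s,1-s\}\le t\le1$. Moreover,

$$v_1\ge\frac{1-s}{t},\qquad u_j+v_j\ge1-\frac st\quad(j=2,\dots,N).$$

The second inequality is trivial if $t=s$, and is (11) otherwise. Adding these inequalities and using (5), we see that outage forces

$$v_1+\sum_{j=2}^N(u_j+v_j)\ge d(s).$$

By (2), $\Pr\mathcal O\ \dot\le\ \rho^{-d(s)}$. The function $d$ is continuous and at most $N$, so letting $s\downarrow r$ gives $P_E\ \dot\le\ \rho^{-d(r)}$.

**Converse.** Fix $s\in(0,r)$, and let $t$ attain the minimum in (5) for $d(s)$. The event

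$$F=\Big\{|g_1|^2\le\rho^{-(1-s)/t};\ \ |h_j|^2\le\rho^{-(1-s/t)}\text{ and }|g_j|^2\le1\text{ for all }j\ge2\Big\}$$

has probability $\doteq\rho^{-d(s)}$.

On $F$, while the source transmits alone, each relay accumulates at most $(s/t)\log\rho+1$ bits per interval. Since $s\log\rho+1<R$, the source is alone for at least $tl$ intervals. In those intervals $P_k\le\rho^{1-(1-s)/t}$, where the exponent is nonnegative. In all other intervals $P_k\le N^2\rho$. Hence

$$\frac1l\sum_k\log(1+P_k)\le\Big(1-t\cdot\frac{1-s}{t}\Big)\log\rho+\log(1+N^2)=s\log\rho+O(1). \tag{12}$$

As $s<r$, (3) gives $P_E\ \dot\ge\ \rho^{-d(s)}$. Let $s\uparrow r$. ∎

### 7.2 Proof of Theorem 2

**Converse.** The noise in $\mathbf y_2$ is $\boldsymbol\zeta=\mathbf z_2+\sum_jg_jB_j\mathbf w_j$, with covariance $K=\mathrm{Id}+\sum_j|g_j|^2B_jB_j^H$. Thus $K^{-1/2}$ and each $C_j=g_jK^{-1/2}B_j$ have operator norm at most 1. Put $C=\sum_j(h_j/g_1)C_j$, whose norm is at most $\kappa=\sum_j|h_j|/|g_1|$.

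The destination loses nothing by replacing $\mathbf y_2$ with

$$\mathbf y_2'=K^{-1/2}\mathbf y_2-C\mathbf y_1=g_1K^{-1/2}\mathbf x_2+K^{-1/2}\boldsymbol\zeta-C\mathbf z_1.$$

The pair $(\mathbf y_1,\mathbf y_2')$ has total power at most $l(1+\rho|g_1|^2+\kappa^2)$. Its noise is the image of the white vector $(\mathbf z_1,K^{-1/2}\boldsymbol\zeta)$ under a map of determinant 1, and so has entropy $l\log(\pi e)$. Therefore

$$I(\mathbf x;\mathbf y)\le l\log(1+\rho|g_1|^2+\kappa^2).$$

Fix $s\in(0,r)$. Let $F$ be the event that $\frac12\rho^{s-1}\le|g_1|^2\le\rho^{s-1}$ and $|h_j|^2\le\rho^{-(1-2s)^+}$ for all $j\ge2$. On $F$ we have $\kappa^2\le2N^2\rho^s$, so $I(\mathbf x;\mathbf y)/l\le s\log\rho+O(1)$. Also $\Pr F\doteq\rho^{-(1-s)-(N-1)(1-2s)^+}$. Apply (3) and let $s\uparrow r$.

**Achievability.** Discard the event that some $|g_j|$ exceeds $\log\rho$, whose probability decays faster than any power of $\rho$. All noise variances at the destination are then at most $1+(\log\rho)^2$.

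The mutual information of a frame assigned to relay $j$ is at least $I(x_1;y_1)+I(x_2;y_2|x_1)$, and also at least $I(x_1;y_2|x_2)$. It is therefore at least

$$\max\{2(1-v_1),\,1-u_j-v_j\}\log\rho-O(\log\log\rho).$$

Fix $s\in(r,1)$, and suppose that $v_1+\sum_{j\ge2}(u_j+v_j)<1-s+(N-1)(1-2s)^+$. Then $v_1<1-s$, or the average of $u_j+v_j$ over the relays is below $1-2s$. In either case, the mutual information per interval is at least $s\log\rho-O(\log\log\rho)$, which exceeds $R+\delta$. Apply (b) and (2), and let $s\downarrow r$. ∎

### 7.3 Proof of Theorem 3

Fix a destination $D$. Until $D$ reaches the threshold, the network behaves exactly as in Theorem 1, with the other $N-1$ destinations as relays. Hence $D$ misses the threshold precisely on the event $\mathcal O$ of that relay network. The same first-error argument bounds its error probability by $\Pr\mathcal O+O(\rho^{-N})$.

On the event $F$ of Section 7.1, the estimate (12) also bounds the information accumulated by $D$, so $D$ never transmits. The same holds on the event of tool (c), which is used for $r=0$. On these events the two networks coincide, and the converse carries over. ∎

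### 7.4 Proof of Theorem 4

The joint error probability and that of the worst source differ by a factor of at most $N$. The converse is therefore (4).

For achievability, fix the gains and a set $S$ of $m\ge1$ sources. Expand $I_S=I(\mathbf x_S;\mathbf y\,|\,\mathbf x_{S^c})$ by the chain rule, taking the symbols of $S$ in time order. In the term for a symbol $x$ of source $j\in S$, all earlier symbols and all symbols of $S^c$ are known.

Suppose that $x$ is not in the last frame of its super-frame, and let $i$ be its helper. Write $\gamma(g)=|g|^2/(1+|g|^2)\ge\frac12\min\{1,|g|^2\}$. After known symbols are subtracted, (7) gives two views of $x$.

- The transmission of $j$ shows $x$ at SNR at least $\rho\gamma(g_j)/2$. So the term is at least $(1-v_j)\log\rho-4$.
- If $i\notin S$, the next transmission of $i$ shows $x$ at SNR at least $\rho\gamma(g_i)\gamma(h_{ij})/4$. So the term is also at least $(1-v_i-u_{ij})\log\rho-4$.

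Each bound is trivial if a depth appearing in it equals 1.

Use the first bound when $i\in S$. When $i\notin S$, average the two with weights $1/N$ and $(N-1)/N$. Sum over the $m(N-1)$ pairs $(j,i)$ with $j\in S$ and $i\ne j$. Each $v_j$ with $j\in S$ receives total weight

$$m-1+\frac{N-m}{N}=\frac{m(N-1)}{N}.$$

Each $v_i$ with $i\notin S$ receives the same weight, and no $u_{ij}$ receives more. Let $V$ be the total depth of all links. Dropping the nonnegative terms from the last frames, we obtain

$$I_S\ge(L-1)\,m(N-1)\Big[\Big(1-\frac VN\Big)\log\rho-4\Big].$$

Fix $s\in(r,1)$. If $V<N(1-s)$, then, since $L\to\infty$, we have for every nonempty $S$

$$I_S\ge\frac{lm}{N}\Big(1-\frac1L\Big)(s\log\rho-4)\ge\frac{lmR}{N}+l\delta.$$

At most $2^{lmR/N}$ message tuples are wrong exactly on $S$. Subtract the contribution of $\mathbf x_{S^c}$ from $\mathbf y$ and apply (b) to these competitors. Summing over $S$ and using (2) gives

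$$P_E\le\Pr\{V\ge N(1-s)\}+O(\rho^{-N})\ \dot\le\ \rho^{-N(1-s)}.$$

Let $s\downarrow r$. ∎

## References

[1] K. Azarian, H. El Gamal and P. Schniter, "On the achievable diversity-multiplexing tradeoff in half-duplex cooperative channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005. arXiv:cs/0506018.

[2] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[3] M. Abouelseoud and A. Nosratinia, "Opportunistic relay selection with a direct link," *Proc. IEEE GLOBECOM*, 2010; and "Heterogeneous relay selection," *IEEE Trans. Wireless Commun.*, 2013.

[4] M. Abouelseoud and A. Nosratinia, "Opportunistic wireless relay networks: Diversity-multiplexing tradeoff," arXiv:1104.4491.

[5] S. Karmakar and M. K. Varanasi, "The diversity-multiplexing tradeoff of the dynamic decode-and-forward protocol on a MIMO half-duplex relay channel," arXiv:1008.1455.

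[6] R. Kolte, A. Özgür and S. Diggavi, "When are dynamic relaying strategies necessary in half-duplex wireless networks?" arXiv:1405.1782.

[7] K. Sreeram, S. Birenjith and P. V. Kumar, "DMT of multi-hop cooperative networks, Part I: Basic results," arXiv:0808.0234.

[8] S. Pawar, A. S. Avestimehr and D. N. C. Tse, "Diversity-multiplexing tradeoff of the half-duplex relay channel," arXiv:0810.2133.

[9] D. N. C. Tse, P. Viswanath and L. Zheng, "Diversity-multiplexing tradeoff in multiple-access channels," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[10] C. E. Shannon, "Certain results in coding theory for noisy channels," *Information and Control*, vol. 1, 1957.
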